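\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mon}{\mathcal{B}}
\newcommand{\emon}{\widetilde{\mathcal{B}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\stma}{\mathbf{S_1}}
\newcommand{\stmi}{\mathbf{S_2}}
\newcommand{\atma}{\mathbf{A_1}}
\newcommand{\atmi}{\mathbf{A_2}}
\newcommand{\val}{\underline{\mathrm{val}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sol}[1]{\xrightarrow{#1}}
\newcommand{\dsh}[1]{\overset{#1}{\dashrightarrow}}

\newtheorem{theorem}{Theorem}
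\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{Maxmin Reachability in Leaktight Half-Blind Games\\ without Factorization Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a half-blind stochastic game a blind maximizer commits to a finite word, and a
perfectly informed minimizer tries to make the play end outside the final states.
Kelmendi and Gimbert proved that, for leaktight games, their belief monoid
algorithm decides whether the maximizer can win with probability arbitrarily
close to $1$. We give a short, self-contained proof of this theorem. Soundness and
completeness both follow from a single lower bound, which we obtain by cutting a
product greedily into blocks. Factorization forests, decomposition trees and limit
arguments are not needed.
\end{abstract}

\section{Introduction}

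Controlling a random system without observing it is algorithmically hard. Even in
the absence of an adversary, that is, for probabilistic automata~\cite{Rab63}, it
is undecidable whether the final states can be reached with probability
arbitrarily close to $1$~\cite{GO10}. The question becomes decidable for leaktight
automata~\cite{FGO12,FGKO15}. Kelmendi and Gimbert~\cite{KG16} added a perfectly
informed adversary, and showed that for the resulting leaktight half-blind games
the answer can be read from a finite object, the belief monoid.

\textbf{Our results.} We give a simpler proof of their main theorem
(Theorem~\ref{thm:main} below), for the same algorithm and the same class of games.
It rests on two observations.

The first is that a product which generates the same ideal as its first and last
factors can be bounded from below using these two factors alone. Of the factors in
between, only the supports matter. The factors need not be equal or idempotent, so
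there is no need to search for repetitions. A greedy cut then gives a lower bound
that does not depend on the length of the product.

The second is that this lower bound also yields soundness. When a word is
repeated, each repetition has a fixed chance of taking an edge that belongs to the
iterated element of the monoid, and one such edge is enough.

\textbf{Comparison with previous work.} To our knowledge the only earlier proof is
that of~\cite{KG16}. It starts from Simon's factorization forest
theorem~\cite{Sim90}, derives from it $k$-decomposition trees of bounded
height~\cite{Sim94,Col13}, and builds such trees over two monoids. For soundness
it extracts subsequences on which the types of the trees stabilize as $k$ grows,
and proves lower and upper bounds by separate inductions on trees. Completeness
takes a further induction on trees. Here Lemma~\ref{lem:shortcut} and
Theorem~\ref{thm:lower} replace the trees, and a union bound replaces the analysis
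of upper bounds. The only fact about finite semigroups that we use without proof
is that each element has an idempotent power.

Several ingredients are borrowed. The definitions, including faithful
abstractions, come from~\cite{KG16}, and Lemma~\ref{lem:gen}(a) is a variant of a
reduction made there. Lemma~\ref{lem:return}, and its use to estimate a product of
factors of one idempotent type from its two ends, come
from~\cite{FGO12,FGKO15,KG16}. Fixing the number of repetitions before the
precision of the repeated word is the device of the consistency proof
in~\cite{FGO12}. Induction on ideals is familiar from proofs of Simon's theorem
and from Kirsten's work on distance desert automata~\cite{Kir05}. The semigroup
computations in Lemma~\ref{lem:gen}(b) and at the start of
Lemma~\ref{lem:shortcut} are classical, see~\cite{Pin86}.

\textbf{Outline of the paper.} Sections~\ref{sec:games} to~\ref{sec:leaks} recall
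the games, the algorithm and the leaktight condition. The lower bound is proved in
Section~\ref{sec:lower}, and the correctness of the algorithm in
Section~\ref{sec:correct}.

\section{Half-Blind Games and the Maxmin Reachability Problem}
\label{sec:games}

A \emph{half-blind game} has finite nonempty sets of states $\stma,\stmi$ and of
actions $\atma,\atmi$, an initial state $s_0\in\stma$ and final states
$F\subseteq\stma$. A turn starts in some $s\in\stma$. The maximizer plays
$a\in\atma$, and a state $q\in\stmi$ is drawn from a distribution $p(s,a)$. The
minimizer then plays $b\in\atmi$, and the next state of $\stma$ is drawn from
$p(q,b)$.

A strategy of the maximizer is a word $w\in\atma^*$. A strategy $\tau$ of the
minimizer assigns a distribution on $\atmi$ to each history. We write
$\PP^{w,\tau}_{s_0}(F)$ for the probability of being in $F$ after $|w|$ turns, and
\[
  \val(s_0)=\sup_w\inf_\tau \PP^{w,\tau}_{s_0}(F).
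\]

\begin{problem}[Maxmin reachability]
Given a half-blind game, decide whether $\val(s_0)=1$.
\end{problem}

It is convenient to replace strategies by matrices. For $a\in\atma$ and
$\alpha:\stmi\to\atmi$, define the stochastic matrix
\[
  M^{a,\alpha}(s,t)=\sum_{q\in\stmi}p(s,a)(q)\cdot p(q,\alpha(q))(t)
  \qquad(s,t\in\stma).
\]
Let $\nu$ be the least positive entry of these matrices. Sets of matrices are
multiplied elementwise. Put $P_a=\{M^{a,\alpha}\mid \alpha:\stmi\to\atmi\}$ and
$P_{a_1\cdots a_n}=P_{a_1}\cdots P_{a_n}$; for the empty word this set consists of
the identity matrix. Against a fixed word the minimizer faces a Markov decision
process with finite horizon. Backward induction gives her an optimal strategy that
uses one map $\alpha$ in each turn. Hence, with $M(s,F)=\sum_{t\in F}M(s,t)$,
\begin{equation}\label{eq:val}
  \val(s_0)=\sup_w\ \min_{M\in P_w}M(s_0,F).
\end{equation}

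\section{The Belief Monoid Algorithm}
\label{sec:algo}

\subsection{The Belief Monoid}

We consider binary $\stma\times\stma$ matrices without a zero row, under the
Boolean product with unit $\one$. We write $s\sol{U}t$ when $U(s,t)=1$. Let $E$ be
idempotent, so that its edges form a transitive relation. A state $r$ is
\emph{$E$-recurrent} if $r\sol{E}q$ implies $q\sol{E}r$. By transitivity, every
state has an edge into a bottom strongly connected component of $E$, hence to an
$E$-recurrent state. The \emph{iteration} $E^\#$ keeps exactly the edges of $E$
that end in an $E$-recurrent state; it has no zero row.

We write $\langle\cdot\rangle$ for closure under product and under iteration of
idempotents. The product of two sets of binary matrices is
$\bu\bv=\{UV\mid U\in\bu,\ V\in\bv\}$. For a set $\be$ with $\be\be=\be$, put
\[
  \be^\circ=\{UE^\#V\mid U,E,V\in\be,\ EE=E\},
  \qquad \be^\#=\langle\be^\circ\rangle .
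\]
The set $\be^\#$ is the \emph{iteration} of $\be$. For $a\in\atma$, let $\ba$ be
the set of supports of the matrices of $P_a$.

\begin{definition}
The \emph{belief monoid} $\mon$ is the closure, under product and iteration of
sets, of the family made of $\{\one\}$ and the sets $\ba$, $a\in\atma$. An element
$\bu$ is a \emph{reachability witness} if $U\in\bu$ and $s_0\sol{U}t$ imply
$t\in F$.
\end{definition}

The \emph{belief monoid algorithm} computes the finite family $\mon$ and answers
yes exactly when $\mon$ contains a reachability witness.

\subsection{The Extended Belief Monoid}

An \emph{extended matrix} $U$ is a pair of binary matrices, every edge of the
first being an edge of the second. Edges of the first are called \emph{solid} and
written $s\sol{U}t$. Edges of the second are called \emph{dashed} and written
$s\dsh{U}t$. Thus every solid edge is also dashed, and every state has an outgoing
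solid edge. Products are taken componentwise. Iteration of an idempotent acts on
the first component and leaves the second unchanged. Recurrence and witnesses
refer to solid edges.

Identify a binary matrix $B$ with the pair $(B,B)$. The definitions above, applied
to extended matrices, then give the \emph{extended belief monoid} $\emon$.

\begin{lemma}\label{lem:proj}
$\mon$ contains a reachability witness if and only if $\emon$ does.
\end{lemma}
\begin{proof}
Let $\pi$ be the projection on the first component. It preserves product and
iteration. Moreover, if $\pi(U)$ is idempotent, then it is also the image of the
idempotent power of $U$. So the image of a set closed under product and iteration
is again closed, and $\pi\langle\bu\rangle=\langle\pi(\bu)\rangle$ for all $\bu$.
If $\be$ is idempotent, the same remark gives $\pi(\be^\circ)=\pi(\be)^\circ$,
whence $\pi(\be^\#)=\pi(\be)^\#$. Thus $\pi$ preserves product and iteration of
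sets too. Repeating the argument for sets gives $\pi(\emon)=\mon$.
\end{proof}

From now on we work with extended matrices. Write $U\le V$ if $U$ and $V$ have the
same dashed edges and every solid edge of $U$ is a solid edge of $V$. The product
is monotone for this order, and $E^\#\le E$.

\begin{lemma}\label{lem:gen}
Let $\be$ be an idempotent set of extended matrices.
\begin{enumerate}
\item[(a)] Every $W\in\be^\#$ satisfies $W\le W'$ for some $W'\in\be^\circ$.
\item[(b)] Every $W\in\be$ satisfies $W'\le W$ for some $W'\in\be^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The matrices that lie below an element of $\be^\circ$ form a set closed under
iteration, because $W^\#\le W$. This set is closed under product, because
$(UE^\#V)(U_1E_1^\#V_1)\le UE^\#(VU_1E_1V_1)$. So it contains $\be^\#$.

(b) Let $n=|\be|+2$. As $\be=\be^n$, we can write $W=W_1\cdots W_n$ with all
$W_i\in\be$. There are $1\le i<j<n$ such that $W_1\cdots W_i=W_1\cdots W_j$. Call
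this element $U$, let $E$ be the idempotent power of $W_{i+1}\cdots W_j$, and let
$V=W_{j+1}\cdots W_n$. Then $UE=U$, so $UE^\#V\le UEV=W$.
\end{proof}

\section{Leaks}
\label{sec:leaks}

\begin{definition}
An idempotent extended matrix $E$ is a \emph{leak} if there are $E$-recurrent
states $r,r'$ such that $r\dsh{E}r'$ holds and $r\sol{E}r'$ does not. A game is
\emph{leaktight} if no element of $\emon$ contains a leak.
\end{definition}

This hypothesis enters the proof only through the following lemma.

\begin{lemma}\label{lem:return}
Let $E$ be idempotent and not a leak. If $r$ is $E$-recurrent and $r\dsh{E}q$, then
$q\sol{E}r$.
\end{lemma}
\begin{proof}
Take an $E$-recurrent $r'$ with $q\sol{E}r'$. Then $r\dsh{E}r'$ by transitivity,
so $r\sol{E}r'$ because $E$ is not a leak. Recurrence of $r$ gives $r'\sol{E}r$,
and therefore $q\sol{E}r$.
\end{proof}

\section{Faithful Abstractions of Long Products}
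\label{sec:lower}

\begin{definition}[Faithful abstraction]
Let $\mu\in[0,1]$. For a stochastic matrix $M$ and an extended matrix $U$, write
$M\models_\mu U$ if for all $s,t\in\stma$,
\[
  s\dsh{U}t\iff M(s,t)>0,
  \qquad\text{and}\qquad
  s\sol{U}t\implies M(s,t)\ge\mu .
\]
For a set $X$ of stochastic matrices, write $X\models_\mu\bu$ if for every
$U\in\bu$ there is $M\in X$ with $M\models_\mu U$.
\end{definition}

The relation $M\models_\mu U$ remains true when $\mu$ or $U$ is decreased. It is
also multiplicative:
\begin{equation}\label{eq:prod}
  X\models_\mu\bu\ \text{ and }\ Y\models_{\mu'}\bv
  \quad\implies\quad XY\models_{\mu\mu'}\bu\bv ,
\end{equation}
and likewise for single matrices. Note that $\models_0$ constrains supports only.

Throughout this section, $\cT$ is a family of sets of extended matrices that is
closed under product and iteration, and none of whose members contains a leak. We
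put $\cT^1=\cT\cup\{\{\one\}\}$. Rule~\eqref{eq:prod} alone gives the constant
$\mu^n$ for $n$ factors. The next theorem removes the dependence on $n$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n\ge1$, and let $X_i\models_\mu\bx_i$ with $\bx_i\in\cT$ for $1\le i\le n$.
Then $X_1\cdots X_n\models_{\mu^K}\bu$ for some $\bu\in\cT$, where $K=3^{|\cT|}$.
\end{theorem}

Its proof uses one lemma, in which the middle factor costs nothing.

\begin{lemma}\label{lem:shortcut}
Let $\bx,\by\in\cT$, $\bz\in\cT^1$ and $\bg=\bx\bz\by$, and suppose that
$\bx,\by\in\cT^1\bg\cT^1$. If $X\models_\mu\bx$, $Z\models_0\bz$ and
$Y\models_\mu\by$, then $XZY\models_{\mu^2}\bg'$ for some $\bg'\in\cT^1\bg$.
\end{lemma}
\begin{proof}
We first complete $\bz$ to an idempotent. Write $\bx=\bb\bg\bc=\bb\bx(\bz\by\bc)$
with $\bb,\bc\in\cT^1$. Then $\bx=\bb^k\bx(\bz\by\bc)^k$ for all $k$. Choosing
$k\geq 1$ with $(\bz\by\bc)^k$ idempotent, we get $\bx=\bx(\bz\by\bc)^k$. Hence
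$\bx=\bg\bc'$ for some $\bc'\in\cT^1$. Symmetrically, $\by=\bb'\bg$ for some
$\bb'\in\cT^1$. The element $\bv=\bb'\bg\bc'=\by\bc'=\bb'\bx$ of $\cT$ satisfies
$\bx\bz\bv=\bx$ and $\bv\bz\by=\by$. Choose $m\ge 1$ such that $\be=(\bz\bv)^m$ is
idempotent, and put $\bff=\bv(\bz\bv)^{m-1}$. Then
\begin{equation}\label{eq:loop}
  \be=\bz\bff,\qquad \bx\be=\bx,\qquad \bff\bz\by=\by,\qquad \be\bz\by=\bz\by .
\end{equation}
We take $\bg'=\bx\be^\#\bz\by$. It belongs to $\cT^1\bg$ because $\by=\bb'\bg$.

By Lemma~\ref{lem:gen}(a) and~\eqref{eq:loop}, each element of $\bg'$ lies below
some $UE^\#V$ with $U\in\bx$, $V\in\bz\by$ and $E\in\be$ idempotent. So it suffices
to find a matrix of $XZY$ for each such $UE^\#V$. Write $E=CD$ with $C\in\bz$ and
$D\in\bff$. By~\eqref{eq:loop} we have $UE\in\bx$ and $DEV\in\by$. Hence there are
$M\in X$, $N\in Z$ and $M'\in Y$ with
\[
  M\models_\mu UE,\qquad N\models_0 C,\qquad M'\models_\mu DEV .
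\]
We check that $MNM'\models_{\mu^2}UE^\#V$. The support is the right one, because
$UE\cdot C\cdot DEV=UEV$ has the same dashed edges as $UE^\#V$.

Let $(s,t)$ be a solid edge of $UE^\#V$. There is an $E$-recurrent state $r$ with
$s\sol{UE}r\sol{V}t$, and in particular $M(s,r)\ge\mu$. Consider any $q$ with
$N(r,q)>0$, and choose $q'$ with $q\sol{D}q'$. Then $r\dsh{CD}q'$, so
$q'\sol{E}r$ by Lemma~\ref{lem:return}. Thus $q\sol{DEV}t$ and $M'(q,t)\ge\mu$. It
follows that
\[
  (MNM')(s,t)\ \ge\ M(s,r)\sum_q N(r,q)\,M'(q,t)\ \ge\ \mu^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An \emph{ideal} is a set $\cI\subseteq\cT$, possibly empty, with
$\cT^1\cI\cT^1\subseteq\cI$. We show by induction on $|\cI|$, for all $\mu$ and
$n\geq 1$ at once, that the conclusion holds with the exponent $3^{|\cI|}-1$
whenever all the $\bx_i$ lie in the ideal $\cI$. The case $\cI=\cT$ gives the
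theorem, and the case $\cI=\emptyset$ is vacuous.

Let $\cJ$ be maximal among the ideals strictly contained in $\cI$. Call an
interval $[i,j]$ \emph{low} if $\bx_i\cdots\bx_j\in\cJ$, and \emph{high}
otherwise. If $[i,j]$ is high and $\bg=\bx_i\cdots\bx_j$, then
\begin{equation}\label{eq:high}
  X_i\cdots X_j\models_{\mu^2}\bg'\quad\text{for some }\bg'\in\cT^1\bg .
\end{equation}
This is clear for $i=j$, so let $i<j$. By maximality,
$\cJ\cup\cT^1\bg\cT^1=\cI$. Neither $\bx_i$ nor $\bx_j$ is in $\cJ$, since $\bg$ is
not. So both are in $\cT^1\bg\cT^1$, and Lemma~\ref{lem:shortcut} applies with
$Z=X_{i+1}\cdots X_{j-1}$ and $\bz=\bx_{i+1}\cdots\bx_{j-1}$ (units if $j=i+1$).

Now read $[1,n]$ from the left, and repeatedly cut off the shortest low prefix of
what remains. Call the intervals cut off \emph{blocks}. The final remainder is
empty or high. A block is either a single index $i$ with $\bx_i\in\cJ$, or a high
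interval $[i,j]$ followed by the index $j+1$. In the second case
\eqref{eq:high} and~\eqref{eq:prod} give
\[
  X_i\cdots X_{j+1}\models_{\mu^3}\bg'\bx_{j+1},
  \qquad \bg'\bx_{j+1}\in\cT^1\bg\bx_{j+1}\subseteq\cJ .
\]
So in both cases the product over the block has an abstraction in $\cJ$ with
constant $\mu^3$. If there are blocks, apply the induction hypothesis to these
products, with $\mu^3$ in place of $\mu$. If the remainder is nonempty,
apply~\eqref{eq:high} to it. By~\eqref{eq:prod} the total exponent is at most
$3(3^{|\cJ|}-1)+2\le3^{|\cI|}-1$.
\end{proof}

\section{Correctness of the Belief Monoid Algorithm}
\label{sec:correct}

\begin{theorem}[Kelmendi and Gimbert~\cite{KG16}]\label{thm:main}
In a leaktight half-blind game, $\val(s_0)=1$ if and only if $\mon$ contains a
reachability witness. Hence the belief monoid algorithm decides maxmin
reachability for these games.
\end{theorem}

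By Lemma~\ref{lem:proj} we may replace $\mon$ by $\emon$. The two directions are
then Theorems~\ref{thm:sound} and~\ref{thm:complete}.

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
If the game is leaktight and $\emon$ contains a reachability witness, then
$\val(s_0)=1$.
\end{theorem}

Call $(s,t)$ an \emph{edge of $\bu$} if it is a solid edge of some $U\in\bu$.

\begin{definition}
A word $w$ \emph{$(\mu,\epsilon)$-realizes} $\bu$ if every $M\in P_w$ satisfies:
\begin{enumerate}
\item[(i)] $M\models_\mu U$ for some $U\in\bu$;
\item[(ii)] from any state, one step of $M$ follows an edge of $\bu$ with
  probability at least $1-\epsilon$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:real}
Suppose that the game is leaktight. For every $\bu\in\emon$ there is $\mu>0$ such
that, for all $\epsilon>0$, some word $(\mu,\epsilon)$-realizes $\bu$.
\end{lemma}

Theorem~\ref{thm:sound} follows at once. If $\bu$ is a witness, all its edges from
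$s_0$ end in $F$. So (ii) gives $M(s_0,F)\ge1-\epsilon$ for every $M\in P_w$, and
we conclude by~\eqref{eq:val}.

\begin{proof}[Proof of Lemma~\ref{lem:real}]
We follow the construction of $\emon$.

\textbf{Base case.} The empty word $(1,0)$-realizes $\{\one\}$, and the letter $a$
$(\nu,0)$-realizes $\ba$.

\textbf{Product.} If $w$ $(\mu,\epsilon)$-realizes $\bu$ and $w'$
$(\mu',\epsilon')$-realizes $\bv$, then $ww'$
$(\mu\mu',\epsilon+\epsilon')$-realizes $\bu\bv$. Indeed (i) is multiplicative, and
an edge of $\bu$ followed by an edge of $\bv$ is an edge of $\bu\bv$.

\textbf{Iteration.} Let $\be\in\emon$ be idempotent and satisfy the lemma with the
constant $\mu$. Given $\epsilon>0$, choose $n\geq 1$ with
$(1-\mu)^n\le\epsilon/2$. Then choose a word $w$ that
$(\mu,\epsilon/(2n))$-realizes $\be$. Let $\cT$ be the family of nonempty subsets
of $\be^\#$, and let $K=3^{|\cT|}$, which does not depend on $\epsilon$. We show
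that $w^n$ $(\mu^K,\epsilon)$-realizes $\be^\#$.

Let $M=M_1\cdots M_n$ with all $M_i\in P_w$. By (i) for $w$ and
Lemma~\ref{lem:gen}(b), there are $W_i\in\be^\circ$ with $M_i\models_\mu W_i$.

For (i), note that $\cT$ is closed under product and iteration, because $\be^\#$
is and a nonempty idempotent set contains an idempotent matrix. No member of $\cT$
contains a leak, because $\be^\#\in\emon$. Theorem~\ref{thm:lower}, applied to
$\{M_i\}\models_\mu\{W_i\}$, gives $\{M\}\models_{\mu^K}\bu$ for a nonempty
$\bu\subseteq\be^\#$. Any $U\in\bu$ satisfies (i).

For (ii), start in any state $q_0$ and draw $q_i$ from $M_i(q_{i-1},\cdot)$ for
$i=1,\dots,n$. Whatever the past, step $i$ is a solid edge of $W_i$ with
probability at least $\mu$, since every state has such an outgoing edge. It fails
to be an edge of $\be$ with probability at most $\epsilon/(2n)$. So, with
probability at least
\[
  1-(1-\mu)^n-n\cdot\frac{\epsilon}{2n}\ \ge\ 1-\epsilon ,
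\]
all steps are edges of $\be$ and some step $i$ is an edge of $\be^\circ$. In that
event $(q_0,q_n)$ is an edge of
$\be^{i-1}\be^\circ\be^{n-i}\subseteq\be^\circ\subseteq\be^\#$.
\end{proof}

\subsection{Completeness}

\begin{theorem}[Completeness]\label{thm:complete}
If the game is leaktight and $\emon$ contains no reachability witness, then
$\val(s_0)\le1-\nu^K$, where $K=3^{|\emon|}$.
\end{theorem}
\begin{proof}
We have $P_a\models_\nu\ba$ for every letter $a$. By Theorem~\ref{thm:lower} with
$\cT=\emon$, every word $w$ has some $\bu\in\emon$ with $P_w\models_{\nu^K}\bu$;
for the empty word take $\bu=\{\one\}$. As $\bu$ is not a witness, there are
$U\in\bu$ and $t\notin F$ with $s_0\sol{U}t$. Some $M\in P_w$ therefore has
$M(s_0,t)\ge\nu^K$, and~\eqref{eq:val} gives the bound.
\end{proof}

\section*{Conclusion}

The correctness of the belief monoid algorithm reduces to one lower bound on
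products. Applied to the sets $P_a$ it gives completeness, and applied to single
matrices it gives soundness. The soundness argument is short because
condition~(ii) compares an outcome with the union of the edges of $\bu$. The
corresponding lemma of~\cite{KG16} compares it with a single element of $\bu$. We
do not reprove that finer statement, since a reachability witness depends only on
the union.

\end{document}
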